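# A short proof of the existence of conformally hyperbolic Yamabe flows

Claude

*Autonomous unpublished manuscript*

Schulz showed that every conformal metric on hyperbolic space of dimension $m\ge3$, complete or not, is the initial value of an instantaneously complete Yamabe flow defined for all positive times. We give a short proof in which all uniform pointwise bounds come from one maximum principle, applied with different reference metrics on a ball. The same principle gives the rigidity of hyperbolic space.

A *Yamabe flow* starting from a Riemannian metric $g_0$ is a solution of

$$\frac{\partial}{\partial t}g(t)=-\mathrm R_{g(t)}\,g(t),\qquad g(0)=g_0, \tag{1}$$

where $\mathrm R$ stands for scalar curvature. It is *instantaneously complete* if $g(t)$ is complete whenever $t>0$. The equation goes back to Hamilton [4]. On surfaces, Giesen and Topping [3] constructed an instantaneously complete solution from an arbitrary initial metric. In higher dimensions this is impossible in general, as the punctured sphere shows [8, Theorem 3]. For hyperbolic space $(\mathbb H,g_{\mathbb H})$, Schulz first treated initial metrics whose conformal factor and scalar curvature are bounded above [8], and then removed both restrictions [9].

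**Theorem 1** (existence; Schulz [9]). *Suppose $m=\dim\mathbb H\ge3$. For every conformal metric $g_0=u_0g_{\mathbb H}$ on $\mathbb H$ there is a Yamabe flow $(g(t))_{t\in[0,\infty[}$ such that*

(1) $g(0)=g_0$,

(2) $g(t)\ge m(m-1)t\,g_{\mathbb H}$ *for every* $t>0$.

*In particular, this flow is instantaneously complete.*

*Remark.* As in [9], it suffices that $u_0>0$ is locally of class $\mathrm C^{2,\alpha}$ for some $0<\alpha<1$. The conformal factor of the flow is then of class $\mathrm C^{2;1}$ up to $t=0$. It is smooth if $u_0$ is smooth.

The difficulty is to bound approximate solutions locally from above and below, with no control on $g_0$ near infinity. In [9], the lower bound takes four lemmata. They construct an explicit radial subsolution and compare it with the flow in $L^1$, using integration by parts over regular level sets and an inequality for one-sided difference quotients. The upper bound is a separate calculation with a special cutoff function. Both estimates are used again in [10]. Local estimates for the underlying fast diffusion equation have also been obtained by integral methods, for instance in [2].

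We replace these arguments by one observation. Measured against a fixed conformal metric $h$ of bounded scalar curvature, a Yamabe flow grows or shrinks at most linearly in time, apart from the influence of the boundary. If $h$ blows up at the boundary, that influence drops out of the upper bound. If $h$ vanishes there, it drops out of the lower bound. A ball carries metrics of both kinds, and neither requires a calculation: its hyperbolic metric, and the scalar-flat metric given by its Green's function, smoothed at the pole.

Several ingredients are borrowed. The exhaustion by balls, the use of estimate (2) of Theorem 1 away from $t=0$, and the final compactness step follow [9], as does the idea of a lower barrier with separated variables that vanishes on a sphere. Our Lemma 1 is the classical maximum principle; for fixed backgrounds it appears in [9, Lemma 1] and [7, §2]. A change of background metric is used in [10] to obtain upper bounds near singular submanifolds. Comparison with the hyperbolic metric of a ball goes back to Ahlfors [1] and to Loewner and Nirenberg [6], and is basic in [3]. Harmonic barriers on annuli are classical, and the truncation in Lemma 2 is customary for nonlinear diffusion equations [11, Chapter 3]. The only results we use without proof are textbook facts about uniformly parabolic equations.

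The second theorem of [9] is proved there by a further weighted estimate for the reciprocal of the conformal factor. Here it follows by varying the radius of the ball.

**Theorem 2** (rigidity; Schulz [9]). *Suppose $m=\dim\mathbb H\ge3$. The only Yamabe flow $(g(t))_{t\in[0,T[}$ on $\mathbb H$ starting from $g_{\mathbb H}$ is $g(t)=(1+m(m-1)t)\,g_{\mathbb H}$.*

## Proofs of the main results

Put $\eta=\frac{m-2}{4}$ and $\kappa=m(m-1)$. Let $g_{\mathbb E}$ be the Euclidean metric and $B_r=\{x\in\mathbb R^m:|x|<r\}$. The hyperbolic metric of $B_r$,

$$h_r=\frac{4r^2}{(r^2-|x|^2)^2}\,g_{\mathbb E},$$

has scalar curvature $-\kappa$ and decreases as $r$ increases. We identify $(\mathbb H,g_{\mathbb H})$ with $(B_1,h_1)$. All metrics below are conformal to $g_{\mathbb E}$, a property which (1) preserves. For two such metrics $h$ and $g=fh$, the transformation law for scalar curvature reads

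$$\mathrm R_g\,f=\mathrm R_h-\frac{m-1}{\eta}\,f^{-\eta}\Delta_hf^{\eta}. \tag{2}$$

Thus, if $h$ is independent of time, $g(t)=f(\cdot,t)h$ is a Yamabe flow exactly when

$$\partial_tf=-\mathrm R_h+\frac{m-1}{\eta}\,f^{-\eta}\Delta_hf^{\eta}. \tag{3}$$

For $h=g_{\mathbb E}$ and $f=U^{1/\eta}$, this becomes

$$\partial_tU=a\,\Delta U,\qquad a=(m-1)U^{-1/\eta}. \tag{4}$$

Equivalently, $W=U^{1+1/\eta}$ satisfies $\partial_tW=\operatorname{div}(a\nabla W)$.

We quote three results from [5]. Let $Q=\overline B_r\times[0,T]$, and let $\Gamma=(\overline B_r\times\{0\})\cup(\partial B_r\times[0,T])$ be its parabolic boundary. Let $Q'=\overline B_{r'}\times[0,T]$ with $r'<r$.

**(A)** *Dirichlet problem* [5, Theorem V.6.1]. Let $A\colon\mathbb R\to\mathbb R$ be smooth and bounded between positive constants. Let $\Psi\in\mathrm C^{2,\alpha;1,\alpha/2}(Q)$ satisfy $\partial_t\Psi=A(\Psi)\Delta\Psi$ on $\partial B_r\times\{0\}$. Then $\partial_tU=A(U)\Delta U$ has a solution $U\in\mathrm C^{2,\alpha;1,\alpha/2}(Q)$ with $U=\Psi$ on $\Gamma$.

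**(B)** *Hölder estimate* [5, Theorem III.10.1]. A solution of $\partial_tW=\operatorname{div}(a\nabla W)$ on $Q$ is bounded in $\mathrm C^{0,\beta;0,\beta/2}(Q')$ for some $\beta\in{]0,\alpha]}$. The exponent and the bound depend only on $\alpha$, the cylinders, positive upper and lower bounds for $a$, and bounds for $\sup|W|$ and $\|W(\cdot,0)\|_{\mathrm C^{0,\alpha}}$.

**(C)** *Schauder estimate* [5, Theorem IV.10.1]. A solution $U\in\mathrm C^{2,\beta;1,\beta/2}(Q)$ of $\partial_tU=a\Delta U$ is bounded in $\mathrm C^{2,\beta;1,\beta/2}(Q')$. The bound depends only on $\beta$, the cylinders, a positive lower bound for $a$, and bounds for $\|a\|_{\mathrm C^{0,\beta;0,\beta/2}}$, $\sup|U|$ and $\|U(\cdot,0)\|_{\mathrm C^{2,\beta}}$.

**Lemma 1** (maximum principle). *Let $h$ be a smooth conformal metric on $B_r$, let $K\in\mathbb R$, and let $g(t)=f(\cdot,t)h$ be a Yamabe flow on $B_r\times[0,T]$. Assume that $f$ extends to a continuous map $Q\to[0,\infty]$.*

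(i) *If $\mathrm R_h\le K$, then $f+Kt\ge\min_\Gamma(f+Kt)$ on $Q$.*

(ii) *If $\mathrm R_h\ge K$, then $f+Kt\le\max_\Gamma(f+Kt)$ on $Q$.*

*Proof.* For (i), let $\varepsilon>0$ and suppose that $f+(K+\varepsilon)t$ attains its minimum over $Q$ at a point outside $\Gamma$. At that point $\partial_tf\le-K-\varepsilon$ and $\Delta_hf^\eta\ge0$. But then (3) gives $\partial_tf\ge-K$, a contradiction. So the minimum is attained on $\Gamma$, and we let $\varepsilon\to0$. For (ii), argue in the same way with the maximum of $f+(K-\varepsilon)t$. □

**Lemma 2** (existence on balls). *Let $0<r<1$ and $T>0$. Let $v\in\mathrm C^{2,\alpha}(\overline B_r)$ be positive and equal to $1$ near $\partial B_r$. Then there is a Yamabe flow $g(t)=U^{1/\eta}g_{\mathbb E}$ with $0<U\in\mathrm C^{2,\alpha;1,\alpha/2}(Q)$ such that $g(0)=vg_{\mathbb H}$ and $g(t)\ge\kappa t\,g_{\mathbb H}$.*

*Proof.* Define $\Psi>0$ on $Q$ by $\Psi^{1/\eta}g_{\mathbb E}=(v+\kappa t)g_{\mathbb H}$. Near $\partial B_r$ this is the Yamabe flow $(1+\kappa t)g_{\mathbb H}$, so $\Psi$ solves (4) there. Apply (A) with a function $A$ that equals $(m-1)s^{-1/\eta}$ for $s\in[\min\Psi,\max\Psi]$. By the weak maximum principle the solution $U$ takes its values in this interval, so it solves (4). The lower bound is Lemma 1 (i) with $h=g_{\mathbb H}$ and $K=-\kappa$, since $f-\kappa t=v>0$ on $\Gamma$. □

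**Lemma 3** (local bounds). *Let $0<r<1$ and let $g_0$ be a conformal metric on $\mathbb H$. There are conformal metrics $h_-,h_+$ on $B_r$ and a constant $K>0$, depending only on $r$ and $g_0$, with the following property. Every Yamabe flow on $\overline B_r\times[0,T]$ that starts from the restriction of $g_0$ satisfies*

$$(1-Kt)\,h_-\le g(t)\le(1+Kt)\,h_+\qquad\text{on }B_r\times[0,T].$$

*Proof.* Choose a smooth positive function $\Phi$ on $B_r$ with

$$\Phi(x)=|x|^{2-m}-r^{2-m}\qquad\text{for }\tfrac r2\le|x|<r,$$

and set

$$h_-=\lambda^{-1}\Phi^{1/\eta}g_{\mathbb E},\qquad h_+=\lambda h_r,$$

where $\lambda$ is so large that $h_-\le g_0\le h_+$ on $B_r$. The scalar curvature of $h_+$ is constant. By (2), that of $h_-$ vanishes for $|x|\ge\frac r2$, where $\Phi$ is harmonic. Hence $|\mathrm R_{h_\pm}|\le K$ for some $K>0$.

The quotient $g(t)/h_-$ is at least $1$ at $t=0$ and extends continuously by $\infty$ to $\partial B_r\times[0,T]$. Lemma 1 (i) gives $g(t)/h_-+Kt\ge1$.

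The quotient $g(t)/h_+$ is at most $1$ at $t=0$ and extends continuously by $0$ to $\partial B_r\times[0,T]$. Lemma 1 (ii), with $-K$ in place of $K$, gives $g(t)/h_+-Kt\le1$. □

*Remark.* The choice of $h_-$ shows where $m\ge3$ matters. On a surface, a scalar-flat conformal factor is the exponential of a harmonic function, and so it cannot tend to zero along a whole circle.

*Proof of Theorem 1.* Choose radii $r_k\nearrow1$ and smooth functions $0\le\chi_k\le1$ with compact support in $B_{r_k}$ and $\chi_k=1$ on $B_{r_{k-1}}$. Lemma 2, with $v=\chi_ku_0+1-\chi_k$, provides Yamabe flows $g_k(t)=U_k^{1/\eta}g_{\mathbb E}$ on $\overline B_{r_k}\times[0,k]$ satisfying $g_k(t)\ge\kappa t\,g_{\mathbb H}$.

Fix $r<1$ and $T>0$. For all large $k$ we have $g_k(0)=g_0$ on $\overline B_r$, so Lemma 3 yields

$$\max\bigl\{(1-Kt)h_-,\ \kappa t\,g_{\mathbb H}\bigr\}\le g_k(t)\le(1+Kt)h_+\qquad\text{on }B_r\times[0,T].$$

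The outer terms do not depend on $k$, and their conformal factors are continuous and positive on $B_r\times[0,T]$. Therefore, on each compact subset of $\mathbb H\times[0,\infty[$, the functions $U_k$ with $k$ large lie between two fixed positive constants and have the same initial values.

By (B), the functions $U_k^{1+1/\eta}$, and with them the coefficients $(m-1)U_k^{-1/\eta}$ in (4), satisfy local Hölder bounds that are uniform in $k$ and valid up to $t=0$. By (C), on each compact set the $U_k$ are then uniformly bounded in $\mathrm C^{2,\beta;1,\beta/2}$ for some $\beta>0$. The Arzelà–Ascoli theorem gives a diagonal subsequence converging locally in $\mathrm C^{2;1}$ to a positive solution $U$ of (4) on $\mathbb H\times[0,\infty[$. If $u_0$ is smooth, the usual Schauder bootstrap in (4) shows that $U$ is smooth.

The Yamabe flow $g(t)=U^{1/\eta}g_{\mathbb E}$ satisfies $g(0)=g_0$ and $g(t)\ge\kappa t\,g_{\mathbb H}$. Since $g_{\mathbb H}$ is complete, so is $g(t)$ for every $t>0$. □

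*Proof of Theorem 2.* Lemma 3, with $r=\frac12$ and $g_0=g_{\mathbb H}$, gives constants $c,\tau>0$ depending only on $m$ such that every Yamabe flow starting from $g_{\mathbb H}$ satisfies $g(t)\ge c\,g_{\mathbb H}$ at the origin for $t\in[0,\tau]\cap[0,T[$. The isometries of $\mathbb H$ act transitively and preserve this class of flows, so the bound holds at every point.

Fix $T'\in{]0,\tau]}$ with $T'<T$, and let $r<1<s$. Then $h_s\le g_{\mathbb H}$ on $B_1$ and $g_{\mathbb H}\le h_r$ on $B_r$. Uniformly for $t\in[0,T']$, the quotient $g(t)/h_s\ge c\,g_{\mathbb H}/h_s$ tends to $\infty$ at $\partial B_1$, and $g(t)/h_r$ tends to $0$ at $\partial B_r$. Lemma 1 with $K=-\kappa$, part (i) on $B_1$ and part (ii) on $B_r$, gives

$$(1+\kappa t)\,h_s\le g(t)\le(1+\kappa t)\,h_r\qquad\text{on }B_r\times[0,T'].$$

Letting $r,s\to1$ proves the claim on $[0,\tau]\cap[0,T[$.

If the claim holds up to a time $t_0<T$, put $\mu=1+\kappa t_0\ge1$. Then $\mu^{-1}g(t_0+\mu t)$ is again a Yamabe flow starting from $g_{\mathbb H}$, so the claim holds on $[0,t_0+\tau]\cap[0,T[$. Induction finishes the proof. □
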